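\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{The Courant tensor and a short proof of the generalized KK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cort\'es and David determined when an elementary deformation of a generalized K\"ahler
manifold, followed by a conformal change and a twist, is again generalized K\"ahler.
We give a short, self-contained proof of their theorem, in both directions.
The twist and the conformal change each add one algebraic term to the Courant tensor of a
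maximal isotropic subbundle, and the conditions of the theorem are read off from the
resulting $3$-form. The proof needs no assumption of constant type, and it shows that
some of the conditions are redundant.
\end{abstract}

\tableofcontents

\section{Introduction}

The twist of Swann \cite{swann} carries the invariant tensor fields of a manifold with a
circle action to a second manifold, while altering their Lie brackets. Macia and Swann
\cite{MS} observed that the hyper-K\"ahler/quaternionic-K\"ahler correspondence of Haydys
\cite{haydys} is a twist preceded by an elementary deformation, that is, by a rescaling
of the metric adapted to the generator of the action. The K\"ahler analogue of this
correspondence is the KK (K\"ahler-K\"ahler) correspondence of \cite{ACM,ACDM}.

Cort\'es and David \cite{CD} extended the KK correspondence to generalized K\"ahler
manifolds with a Hamiltonian Killing vector field. Their main result
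\cite[Theorem 23]{CD} lists five conditions which are necessary and sufficient for the
deformed, conformally changed and twisted structure to be generalized K\"ahler. Their
proof, the only one known to us, works mostly in the tangent bundle. It establishes an
integrability criterion in terms of several distributions and partially defined
$2$-forms, computes a table of Courant brackets, and then evaluates the twisted exterior
derivatives of these forms case by case.

We stay in the generalized tangent bundle. There the obstruction to the integrability of a
maximal isotropic subbundle is a single $3$-form, introduced by Courant \cite{courant}.
Our main observation is that this form is easy to evaluate on the only bundle which the
elementary deformation moves. That bundle is spanned by a corank two subbundle of the
original, integrable one and by two further sections. One of them is
$X_0-if^{-2}d\mu$, where $X_0$ is the Killing field, $\mu$ its Hamiltonian and $f$ the
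deformation function. Contraction with it is computed from invariance alone. The other
section then has to be tested only against the undeformed subbundle. Neither the table of
brackets nor the intermediate criterion is needed. We use no result of \cite{CD}, and we
indicate where a step has a counterpart there.

Section \ref{prelim} sets up the twist and the Courant tensor. Section \ref{algebraic}
contains the linear algebra of the conformal change and of the elementary deformation.
In Section \ref{twist} we find the Courant tensor of a twisted bundle (see Proposition
\ref{theta-prop}). In Section \ref{KK} we state the theorem of Cort\'es and David (see
Theorem \ref{main}) and derive it from a shorter criterion (see Proposition
\ref{criterion}). Section \ref{comments} compares the two statements and illustrates the
criterion in the K\"ahler case.

\section{Preliminaries}\label{prelim}

All objects are smooth, sections may be local, and real tensors are extended complex
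linearly. We write $\pr_T$ and $\pr_{T^*}$ for the two projections of
$\mathbb TM=TM\oplus T^*M$. The letters $u,v,w$ always stand for elements or sections
$$
u=X+\xi,\qquad v=Y+\eta,\qquad w=Z+\zeta
$$
of $(\mathbb TM)^{\C}$. Differential forms are evaluated on them through $\pr_T$; for
instance, $F(u,v)=F(X,Y)$. For a $1$-form $\beta$ and a $2$-form $\gamma$, the value
$(\beta\wedge\gamma)(u,v,w)$ is the cyclic sum of $\beta(u)\gamma(v,w)$.

\subsection{The twist}

Let $X_0$ be a nowhere zero vector field generating a circle action on $M$. ``Invariant''
means preserved by $\mathcal L_{X_0}$. Every invariant subbundle of $(\mathbb TM)^{\C}$
has local invariant frames, as one sees in a flow box for $X_0$.

Twist data $(X_0,F,a)$ consist of $X_0$, the curvature $F$ of a connection form $\theta$
on a principal circle bundle $\pi:P\to M$, and a nowhere zero function $a$, with
$$
d\theta=\pi^*F,\qquad da=-i_{X_0}F .
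$$
In particular, $F$ and $a$ are invariant. Let $X^P$ be the principal vector field and let
a tilde denote the horizontal lift. The field $X_0'=\tilde X_0+aX^P$ preserves $\theta$
and is transverse to $\ker\theta$. One assumes that it generates a free and proper action
and puts $W=P/\langle X_0'\rangle$. The tangent spaces of both $M$ and $W$ are identified
with those of $\ker\theta$. Hence every invariant tensor field or subbundle $A$ on $M$ has
a \emph{twist} $A_W$ on $W$ \cite{swann}, and twisting commutes with algebraic operations.
For invariant vector fields $X,Y$ and an invariant function $\varphi$,
\begin{equation}\label{swann}
X_W(\varphi_W)=(X\varphi)_W,\qquad [X_W,Y_W]=\big([X,Y]^{(F,a)}\big)_W,
\end{equation}
where
$$
[X,Y]^{(F,a)}:=[X,Y]+\frac1aF(X,Y)X_0 .
$$
Indeed, $[\tilde X,\tilde Y]=\widetilde{[X,Y]}-F(X,Y)X^P$, and
$X^P\equiv-\frac1a\tilde X_0$ modulo $X_0'$.

\subsection{Generalized K\"ahler geometry}\label{gk}

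{\bf The Courant tensor.}
The bundle $\mathbb TM$ carries the pairing
$\langle u,v\rangle=\frac12(\xi(Y)+\eta(X))$, to which ``orthogonal'' and ``isotropic''
refer, and the Courant bracket
$$
[u,v]=\mathcal L_Xv-i_Yd\xi-d\langle u,v\rangle .
$$
For pairwise orthogonal sections we put $\T(u,v,w):=2\langle[u,v],w\rangle$.

\begin{lem}[Courant \cite{courant}]\label{tensor}
For pairwise orthogonal sections $u,v,w$,
\begin{align}
\label{T1}\T(u,v,w)&=2\langle\mathcal L_Xv,w\rangle-d\xi(Y,Z)\\
\label{T2}&=\sum_{\mathrm{cyclic}}\big(X(\eta(Z))+\xi([Y,Z])\big).
\end{align}
This expression is skew-symmetric and linear over functions in each argument.
\end{lem}

\begin{proof}
Relation (\ref{T1}) is the definition of the bracket. To obtain (\ref{T2}), add
\begin{equation}\label{T3}
2\langle\mathcal L_Xv,w\rangle=X(\eta(Z))-\eta([X,Z])+\zeta([X,Y])
\end{equation}
and $-d\xi(Y,Z)=Y(\zeta(X))+Z(\xi(Y))+\xi([Y,Z])$, in which we used $\xi(Z)=-\zeta(X)$.
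By orthogonality, (\ref{T2}) is skew-symmetric. Linearity over functions is evident in
$w$, so it holds in all arguments.
\end{proof}

Thus $\T$ is a $3$-form on any isotropic subbundle. A maximal isotropic subbundle equals
its orthogonal complement. It is therefore \emph{integrable}, i.e.\ closed under the
bracket, exactly when $\T$ vanishes on it.

\medskip
\noindent{\bf Generalized K\"ahler structures} \cite{gualtieri}.
A \emph{generalized almost Hermitian structure} $(G,\J)$ is a pair of commuting complex
structures $\J_1=\J$ and $\J_2$ on the bundle $\mathbb TM$, skew-symmetric for the
pairing, such that
$$
G(u,v):=-\langle\J_3u,v\rangle,\qquad \J_3:=\J_1\J_2,
$$
is positive definite. The $i$-eigenbundle $L_j$ of $\J_j$ ($j=1,2$) is maximal isotropic.
The structure is \emph{generalized K\"ahler} if $L_1$ and $L_2$ are integrable. At each
point we put $E_j:=\pr_T(L_j)$ and define $\epsilon_j\in\Lambda^2E_j^*$ by
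$\epsilon_j(X,Y)=\xi(Y)$ for $X+\xi\in L_j$. The dimension of $E_j$ may vary.

Let $\ell_+:=L_1\cap L_2$ and $\ell_-:=L_1\cap\bar L_2$. If $u\in\ell_\pm$ has real vector
part $X$, then
$$
\pm G(u,\bar u)=\langle u,\bar u\rangle=\mathrm{Re}\,\xi(X)
=\mathrm{Re}\,\langle u,u\rangle=0,
$$
so $u=0$. Hence $\pr_T$ is injective on $\ell_\pm$, and $\pr_T(\ell_\pm)$ is a subbundle
which contains no non-zero real vector. In the generalized K\"ahler case $\ell_\pm$ is
closed under the Courant bracket, so $\pr_T(\ell_\pm)$ is involutive.

The field $X_0$ is \emph{Hamiltonian Killing} if $G$ and $\J$ are invariant and
$\J_2X_0=d\mu$ for a real function $\mu$ (compare \cite{LT}).

\section{The two algebraic operations}\label{algebraic}

From now on $(M,G,\J)$ is generalized K\"ahler, $(X_0,F,a)$ are twist data with $X_0$
Hamiltonian Killing, and $f,h$ are invariant, nowhere zero real functions. We abbreviate
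$$
N:=G(X_0,X_0),\qquad s:=f^{-2},\qquad c:=\frac{1-s}{N}=\frac{f^2-1}{f^2N}.
$$
The only non-zero pairings among $X_0$, $\J_1X_0$, $\J_2X_0$, $\J_3X_0$ are
\begin{equation}\label{gram}
\langle\J_1X_0,\J_2X_0\rangle=N,\qquad\langle X_0,\J_3X_0\rangle=-N,
\end{equation}
because $\J_1,\J_2$ are skew-symmetric and $\langle X_0,X_0\rangle=0$. These four sections
therefore span a non-degenerate bundle $\mathcal S$ of rank four. The splitting
$\mathbb TM=\mathcal S\oplus\mathcal S^\perp$ is preserved by $\J_1$ and $\J_2$.

Isometries of the pairing act on generalized almost Hermitian structures by conjugating
$\J_1$ and $\J_2$. We need two of them.

\begin{defn}[\cite{CD}]
The \emph{conformal change} by $h$ is the action of $\tau_h(X+\xi):=hX+h^{-1}\xi$.
The \emph{elementary deformation} $(G',\J)$ of $(G,\J)$ by $X_0$ and $f$ is its image
under the isometry $\tau$ which multiplies $X_0$ and $\J_1X_0$ by $f$, multiplies
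$\J_2X_0$ and $\J_3X_0$ by $f^{-1}$, and is the identity on $\mathcal S^\perp$.
\end{defn}

Since $\tau$ commutes with $\J_1$, the $i$-eigenbundles of $(G',\J)$ are $L_1$ and
$L_2':=\tau(L_2)$. Both are invariant. Put $\ell'_\pm:=\tau(\ell_\pm)$ and
\begin{align*}
K_\pm&:=\ell_\pm\cap\mathcal S^\perp_{\C},&
e_\pm&:=X_0-i\J_1X_0\mp(\J_3X_0+i\,d\mu),\\
K&:=L_2\cap\mathcal S^\perp_{\C},&
q_\pm&:=X_0-i\J_1X_0\mp s(\J_3X_0+i\,d\mu).
\end{align*}
(In \cite{CD}, $q_+$, $q_-$ and $\mu$ are called $v_f$, $v_{if}$ and $f^H$.)
Then $K=K_+\oplus\bar K_-$, $\mathcal S^\perp_{\C}=K\oplus\bar K$, and
\begin{equation}\label{difference}
\frac{q_\pm}{N}=\frac{e_\pm}{N}\pm c\,(\J_3X_0+i\,d\mu).
\end{equation}
Finally, let
$$
p:=\tfrac12(q_++\bar q_-)=X_0-is\,d\mu .
$$

\begin{lem}[compare {\cite[Lemma 9]{CD}}]\label{linear}
We have
$$
\ell_\pm=K_\pm\oplus\C e_\pm,\qquad \ell'_\pm=K_\pm\oplus\C q_\pm,\qquad
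L_2'=K\oplus\C p\oplus\C q_+ .
$$
The form $d\mu$ vanishes on $\mathcal S^\perp$, $X_0$ and $p$, while
$d\mu(e_\pm)=d\mu(q_\pm)=-2iN$.
\end{lem}

\begin{proof}
The section $e_\pm=(1-i\J_1)(1\mp i\J_2)X_0$ lies in $\ell_\pm$. So
$e_+,e_-,\bar e_+,\bar e_-$ is a frame of $\mathcal S_{\C}$ with one member in each joint
eigenbundle of $\J_1$ and $\J_2$. This gives the first decomposition, and also
$L_2=K\oplus\C e_+\oplus\C\bar e_-$. The other two follow from $\tau(e_\pm)=fq_\pm$.
The values of $d\mu=2\langle\J_2X_0,\cdot\rangle$ come from (\ref{gram}).
\end{proof}

\section{Twist of the Courant tensor}\label{twist}

On any isotropic subbundle of $(\mathbb TM)^{\C}$ we define a $1$-form
$\kappa(u):=\xi(X_0)$, a $2$-form $\epsilon(u,v):=\xi(Y)$ and a $3$-form
\begin{equation}\label{theta}
\Theta:=\T+\frac1a\,\kappa\wedge F-\frac2h\,dh\wedge\epsilon .
\end{equation}
These definitions commute with restriction to a subbundle and with complex conjugation.
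Note that $\kappa=2\langle X_0,\cdot\rangle$ vanishes on $\mathcal S^\perp$.

\begin{prop}\label{theta-prop}
Let $L\subset(\mathbb TM)^{\C}$ be an invariant maximal isotropic subbundle. Then
$(\tau_hL)_W$ is integrable if and only if $\Theta=0$ on $L$.
\end{prop}

\begin{proof}
The bundle $(\tau_hL)_W$ is locally spanned by the sections $\hat u:=(X+h^{-2}\xi)_W$,
where $u$ is an invariant section of $L$. By (\ref{T2}) on $W$ and (\ref{swann}), the
function $\T(\hat u,\hat v,\hat w)$ is the twist of
$$
\sum_{\mathrm{cyclic}}\Big(X\big(h^{-2}\eta(Z)\big)
+h^{-2}\xi\big([Y,Z]+\tfrac1aF(Y,Z)X_0\big)\Big),
$$
which is $h^{-2}\Theta(u,v,w)$.
\end{proof}

This is a tensorial form of \cite[Proposition 21]{CD}. Conformal changes without a twist
were studied earlier by Vaisman \cite{vaisman}.

\section{The generalized KK correspondence}\label{KK}

\subsection{Statement of the theorem}

Write $\J_3X_0=Z_0+\zeta_0$, with $Z_0$ a vector field and $\zeta_0$ a $1$-form. Put
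$$
\Delta_\pm:=\pr_T(K_\pm),\qquad \Delta:=\pr_T(K)=\Delta_++\bar\Delta_-\subset E_2,
$$
and consider on $\Delta$ the $2$-form
$$
R:=\frac{2}{hN}\Big(\pr_T(q_+)(h)\,\epsilon_2+\pr_{T^*}(q_+)\wedge dh\Big).
$$
If $f^2-1$ is nowhere zero, we also put $\alpha:=-d\ln|c|$ and, for a vector field $X$,
\begin{equation}\label{D}
\D X:=[Z_0,X]+\alpha(X)Z_0=\frac1c\,[cZ_0,X].
\end{equation}

\begin{thm}[Cort\'es and David {\cite[Theorem 23]{CD}}]\label{main}
In the setting of Section \ref{algebraic}, suppose that $f^2-1$ is nowhere zero.
The following five conditions, taken together, are necessary and sufficient for
$[\tau_h(G',\J)]_W$ to be generalized K\"ahler.
\begin{enumerate}
\item[i)] $F=0$ on $\Lambda^2\Delta_+$ and on $\Lambda^2\Delta_-$, and
\begin{equation}\label{F}
F(X,Y)X_0\in E_1\quad\text{for all }X,Y\in E_1 .
\end{equation}
\item[ii)] For both signs and all $X\in\Gamma(\Delta_\pm)$,
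$$
\D X\pm\frac{f^2F(\pr_T(q_\pm),X)}{a(f^2-1)}\,X_0\in\Gamma(\Delta_\pm).
$$
\item[iii)] $X(af^2h^2)=0$ for all $X\in\pr_T(\mathcal S^\perp)$.
\item[iv)] The forms $\epsilon_1$ and $\epsilon_2$ satisfy
\begin{align}
\label{e1}(i_{X_0}\epsilon_1)\wedge F&=-\frac{2a}{h}\,\epsilon_1\wedge dh
&&\text{on }\Lambda^3E_1,\\
\label{e2}\epsilon_2\wedge dh&=0&&\text{on }\Delta_+\wedge\bar\Delta_-\wedge\Delta .
\end{align}
\item[v)] On $\Lambda^2\Delta$,
$$
-d(c\,\zeta_0)+c\,\D\epsilon_2+\frac{2}{af^2}F=R,
$$
where
$(\D\epsilon_2)(X,Y):=Z_0(\epsilon_2(X,Y))-\epsilon_2(\D X,Y)-\epsilon_2(X,\D Y)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{meaning}
As in \cite{CD}, the earlier conditions give a meaning to the later ones.

a) At a point where $X_0\notin E_1$, relation (\ref{F}) forces $F=0$ on $\Lambda^2E_1$.
There the left hand side of (\ref{e1}) is read as zero.

b) In v), $X$ and $Y$ are the vector parts of sections of $K$. We have $X_0\in E_2$,
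because $X_0-i\,d\mu\in L_2$. As $\D$ is real, ii) and its conjugate show that $\D X$ and
$\D Y$ take values in $E_2$.
\end{rem}

We first prove the following criterion, in which $f^2-1$ may have zeros.

\begin{prop}\label{criterion}
In the setting of Section \ref{algebraic}, $[\tau_h(G',\J)]_W$ is generalized K\"ahler if
and only if (\ref{F}), iii) and iv) hold and
\begin{equation}\label{vprime}
-2c\,G([u,v],X_0)+\frac{2}{af^2}F(X,Y)=R(X,Y)\quad\text{for all }u,v\in\Gamma(K).
\end{equation}
\end{prop}

By Proposition \ref{theta-prop}, the twisted structure is generalized K\"ahler exactly when
$\Theta$ vanishes on $L_1$ and on $L_2'$. So Proposition \ref{criterion} follows from
Lemmas \ref{first} and \ref{second} below. We deduce Theorem \ref{main} in Section
\ref{end}.

\subsection{The form $\Theta$ on the two eigenbundles}

\begin{lem}\label{first}
$\Theta=0$ on $L_1$ if and only if (\ref{F}) and (\ref{e1}) hold.
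\end{lem}

\begin{proof}
On $L_1$ we have $\T=0$, so we may work at a point. By maximal isotropy, the kernel of
$\pr_T:L_1\to E_1$ is the annihilator of $E_1$. For $\zeta$ in this kernel,
$i_\zeta\Theta=\frac1a\zeta(X_0)F$. These contractions all vanish if and only if (\ref{F})
holds. In that case either $F=0$ on $\Lambda^2E_1$, or $X_0\in E_1$ and
$\kappa(u)=\epsilon_1(X,X_0)$. Either way, $\Theta$ is the pull-back from $E_1$ of
$-\frac1a(i_{X_0}\epsilon_1)\wedge F-\frac2h\epsilon_1\wedge dh$.
\end{proof}

\begin{lem}\label{second}
Suppose that $\Theta=0$ on $L_1$. Then $\Theta=0$ on $L_2'$ if and only if (\ref{e2}),
iii) and (\ref{vprime}) hold.
\end{lem}

\begin{proof}
Since $L_2'=K\oplus\C p\oplus\C q_+$, there are three things to examine: $\Theta$ on $K$,
the contraction $i_p\Theta$ on $L_2'$, and $i_{q_+}\Theta$ on $K$.

\smallskip
\emph{The restriction to $K$.} Both $\T$ and $\kappa$ vanish on
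$K=L_2\cap\mathcal S^\perp_{\C}$, so there $\Theta=-\frac2h\,dh\wedge\epsilon_2$. Since
$K_\pm\subset L_1$, this form is already zero on $\Lambda^3K_+$ and, by conjugation, on
$\Lambda^3\bar K_-$. The vanishing of its remaining components is (\ref{e2}).

\smallskip
\emph{Contraction with $p=X_0-is\,d\mu$.} The bundle $L_2'$ is invariant and isotropic, so
$\langle\mathcal L_{X_0}v,w\rangle=0$ for its sections. Hence (\ref{T1}) gives
$i_p\T=i\,ds\wedge d\mu$. On $L_2'$ we also have
$$
\kappa=is\,d\mu,\qquad i_p\epsilon=-is\,d\mu,\qquad i_pF=-da,\qquad \kappa(p)=dh(p)=0,
$$
where the first relation expresses $\langle p,L_2'\rangle=0$. Substituting in
(\ref{theta}),
$$
i_p\Theta=is\Big(\frac{ds}{s}-\frac{da}{a}-\frac{2\,dh}{h}\Big)\wedge d\mu
=-is\;d\ln|af^2h^2|\wedge d\mu .
$$
By Lemma \ref{linear}, the kernel of $d\mu$ in $L_2'$ is the hyperplane $K\oplus\C p$.
So $i_p\Theta=0$ if and only if $d(af^2h^2)$ vanishes on $K\oplus\C p$. It vanishes on $p$
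by invariance. As it is real and $\mathcal S^\perp_{\C}=K\oplus\bar K$, it vanishes on $K$
if and only if iii) holds.

\smallskip
\emph{Contraction with $q_+$.} Let $u,v\in\Gamma(K)$. Every term of (\ref{difference})
lies in $\mathcal S_{\C}$ and so is orthogonal to $u$ and $v$. Now $\T(e_+,u,v)=0$ because
$L_2$ is integrable, and $\T(d\mu,u,v)=0$ by (\ref{T1}). By Lemma \ref{tensor},
\begin{equation}\label{key}
\frac1N\T(q_+,u,v)=\T(c\,\J_3X_0,u,v)=2c\,\langle[u,v],\J_3X_0\rangle
=-2c\,G([u,v],X_0).
\end{equation}
Moreover $\kappa(q_+)=is\,d\mu(q_+)=2sN$, $\kappa|_K=0$ and
$i_{q_+}\epsilon=\pr_{T^*}(q_+)$. Therefore
$$
\frac1N\Theta(q_+,u,v)=-2c\,G([u,v],X_0)+\frac{2s}{a}F(X,Y)-R(X,Y),
$$
and the vanishing of this expression is (\ref{vprime}).
\end{proof}

\subsection{Involutivity and the end of the proof}\label{end}

Assume now that $f^2-1$ is nowhere zero. The idea of using $d\mu$ in the next proof is
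taken from \cite[Lemmas 28 and 30]{CD}. Dividing $e_\pm$ and $q_\pm$ by $N$ removes the
correction terms which occur there.

\begin{lem}\label{involutive}
If $[\tau_h(G',\J)]_W$ is generalized K\"ahler, then $F=0$ on $\Lambda^2\Delta_\pm$ and
ii) holds.
\end{lem}

\begin{proof}
Fix a sign and put $U:=\pr_T(e_\pm)/N$ and $U':=\pr_T(q_\pm)/N$. By Lemma \ref{linear},
$$
\pr_T(\ell_\pm)=\Delta_\pm\oplus\C U,\qquad\pr_T(\ell'_\pm)=\Delta_\pm\oplus\C U',
\qquad U(\mu)=U'(\mu)=-2i,
$$
and $\Delta_\pm$ is the kernel of $d\mu$ in each of these two bundles. By Section
\ref{gk}, the first bundle is involutive. So is the twist of the second, since $\tau_h$
does not change the projection of a subbundle. By (\ref{swann}) and the Leibniz rule, the
second bundle is thus closed under $[\cdot,\cdot]^{(F,a)}$.

If $d\mu$ is constant on two vector fields, then it annihilates both of their brackets,
because $d\mu(X_0)=0$. Hence, for $X,Y\in\Gamma(\Delta_\pm)$, the four fields
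$$
[X,Y],\qquad[X,Y]^{(F,a)},\qquad[U,X],\qquad[U',X]^{(F,a)}
$$
are sections of $\Delta_\pm$. The first two differ by $\frac1aF(X,Y)X_0$. Since
$\Delta_\pm$ contains no non-zero real vector, $F(X,Y)=0$. By (\ref{difference}) we have
$U'=U\pm cZ_0$, so by (\ref{D}) the last two differ by
$$
\pm c\,\D X+\frac{1}{aN}F(\pr_T(q_\pm),X)X_0 .
$$
Dividing by $\pm c$ gives ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that, when ii) holds, v) is the same as (\ref{vprime}). Let
$u,v\in\Gamma(K)$. By Remark \ref{meaning} b), $\D X$ and $\D Y$ lie in $E_2$. Applying
(\ref{T1}), (\ref{T3}) and (\ref{D}) to $c\,\J_3X_0=cZ_0+c\,\zeta_0$, we get
\begin{align*}
\T(c\,\J_3X_0,u,v)
&=c\big(Z_0(\xi(Y))-\xi(\D Y)+\eta(\D X)\big)-d(c\,\zeta_0)(X,Y)\\
&=\big(c\,\D\epsilon_2-d(c\,\zeta_0)\big)(X,Y).
\end{align*}
By (\ref{key}), the left hand side is $-2c\,G([u,v],X_0)$, as required.

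If i)--v) hold, then (\ref{vprime}) holds as well, and the twist is generalized K\"ahler by
Proposition \ref{criterion}. Conversely, if the twist is generalized K\"ahler, then
Proposition \ref{criterion} and Lemma \ref{involutive} give i)--iv) and (\ref{vprime}),
and hence v).
\end{proof}

\section{Comments and an example}\label{comments}

The proof of sufficiency did not use the vanishing of $F$ on $\Lambda^2\Delta_\pm$. This
part of i) can therefore be deleted from Theorem \ref{main}. Condition ii) served only to
make sense of $\D\epsilon_2$, and it too can be deleted once v) is written as
(\ref{vprime}). We never needed $E_1$, $E_2$ or $\pr_T(L_2')$ to have constant rank, so
the results also cover structures with type change.

We end by checking the criterion on the data of \cite[Proposition 40]{CD}, which give the
classical KK correspondence.

\begin{exa}
Let $(M,g,J)$ be K\"ahler, with $\omega=g(J\cdot,\cdot)$ and $i_{X_0}\omega=d\mu$,
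$\mu>0$. Then $E_1=T^{1,0}M$, $\epsilon_1=0$, $\epsilon_2=-i\omega$ and
$\J_3X_0=-X_0^\flat$, where $X_0^\flat=g(X_0,\cdot)$. In particular
$N=\frac12g(X_0,X_0)$. Take
$$
F=\omega-\tfrac12dX_0^\flat,\qquad a=-(\mu+N),\qquad f^2=\frac{\mu}{\mu+N},\qquad h^2=\mu,
$$
and suppose that the twist $W$ exists. Relation (\ref{F}) holds since $F$ has type
$(1,1)$, and (\ref{e1}) is trivial. Both $h$ and $af^2h^2=-\mu^2$ are functions of $\mu$,
which gives (\ref{e2}) and iii). Finally, $c=-1/\mu$ and $R=-2\omega/\mu$. By (\ref{key})
and (\ref{T1}), the first term of (\ref{vprime}) is $c\,dX_0^\flat(X,Y)$. So
(\ref{vprime}) reads $dX_0^\flat+2F=2\omega$ on $\Lambda^2\Delta$, which holds by the
choice of $F$.
\end{exa}

\end{document}
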